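\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf On exposed $k$-positive maps:\\ Breuer-Hall maps and their relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breuer-Hall maps in $M_{2n}(\C)$ have been claimed to be exposed for every $n\geq2$. We show that this holds only for $n=2$: they lie in the relative interior of a face of dimension $\binom{2n}{4}$, which we determine. This face contains a nondegenerate exposed map if and only if $n\neq3$, and we construct one explicitly. In contrast, the $k$-Breuer-Hall maps, which were known to be optimal, are exposed among $k$-positive maps for all $2\leq k<n$. This follows from a complete list of the exposed $k$-positive maps with orthogonal or symplectic covariance.
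\end{abstract}

\section{Exposed $k$-positive maps: preliminaries}

Positive maps detect entanglement, and $k$-positive maps detect states of Schmidt number greater than $k$ \cite{TH}. Let $\cP_k$ be the cone of $k$-positive maps in $M_d=M_d(\C)$. A map is called extreme, or exposed, in $\cP_k$ if its ray has this property. By Straszewicz's theorem the exposed maps already detect every state that $\cP_k$ detects.

The Breuer-Hall map \cite{B,H} is the case $k=1$ of
\begin{equation}\label{kBH}
 \phi^{(k)}_{BH}(X)=k\,\I\Tr X-X-k\,UX^{\rm t}U^*\ ,\qquad X\in M_{2n}\ ,\quad 1\leq k<n\ ,
\end{equation}
where $U$ is an antisymmetric unitary. For $k=1$, $n=2$ it is Robertson's extreme map \cite{Rob}. Chru\'sci\'nski \cite{C} stated that $\phi_{BH}=\phi_{BH}^{(1)}$ is exposed for all $n$. For $n=2$ this was proved with computer algebra by Chru\'sci\'nski and Sarbicki \cite{CS4}, and the corresponding quartic is even extreme among all nonnegative real quartics \cite{NS}. Other exposed indecomposable maps were found in \cite{HK1,HK2}, and in every even dimension in \cite{SC}. For $k\geq2$ the maps (\ref{kBH}) were introduced by Park \cite{Park}, who proved that they are $k$-positive, indecomposable and optimal.

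We prove that $\phi_{BH}^{(k)}$ is exposed in $\cP_k$ if and only if $k\geq2$ or $n=2$. In particular the theorem of \cite{C} fails for $n\geq3$. Theorems \ref{FACE} and \ref{PSI} replace it. The statement for $k\geq2$ is a part of the classification in Theorem \ref{LIST}.

We write $P_x=|x\>\<x|$ and $\<Z,Z'\>=\Tr Z^*Z'$. A Hermiticity preserving map $\phi$ defines a self-adjoint operator $H_\phi$ on $M_d$, a version of its Choi matrix, by
\[
 \big\<\,|y\>\<x|\,,\,H_\phi(|y'\>\<x'|)\,\big\>=\<y|\phi(|x\>\<x'|)|y'\>\ .
\]
Put $q_\phi(Z)=\<Z,H_\phi(Z)\>$ and $f_\phi(x,y)=\<y|\phi(P_x)|y\>$. Then
\begin{equation}\label{ampl}
 q_\phi\Big(\sum_{i=1}^k|y_i\>\<x_i|\Big)=f_{\id_k\ot\phi}\Big(\sum_{i=1}^k e_i\ot x_i\,,\ \sum_{i=1}^k e_i\ot y_i\Big)\ .
\end{equation}
Thus $\phi\in\cP_k$ iff $q_\phi\geq0$ on matrices of rank at most $k$. A matrix $Z$ of rank at most $k$ with $q_\phi(Z)=0$ is called a \emph{zero} of $\phi$. The dual cone of $\cP_k$ is generated by the functionals $\psi\mapsto q_\psi(Z)$ with ${\rm rank}\,Z\leq k$ \cite{EK}. This gives the standard criterion.

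\begin{pro}
The smallest exposed face of $\cP_k$ containing $\phi$ is
\[
 \cF_k(\phi)=\{\,\psi\in\cP_k\ ;\ \mbox{every zero of $\phi$ is a zero of $\psi$}\,\}\ .
\]
So $\phi\neq0$ is exposed iff every element of $\cF_k(\phi)$ is a multiple of $\phi$.
\end{pro}

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(P)] \emph{Polarization.} If a polynomial $p(x,x')$ vanishes whenever $x'=\overline{x}$, then $p=0$.
\item[(E)] A linear operator has the same eigenvalue on all members of a connected set of eigenvectors. Indeed, the eigenvalue is continuous and takes finitely many values.
\end{itemize}

\begin{lemma}\label{first}
If $Z$ is a zero of $\psi\in\cP_k$, then $H_\psi(Z)Z^*=Z^*H_\psi(Z)=0$.
\end{lemma}

\begin{proof}
For $A\in M_d$ and $z\in\C$ the matrices $(\I+zA)Z$ and $Z(\I+zA)$ have rank at most $k$. On both families $q_\psi$ is minimal at $z=0$. Hence $\<AZ,H_\psi(Z)\>=\<ZA,H_\psi(Z)\>=0$ for all $A$.
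\end{proof}

\begin{defn}
Let $\phi\in\cP_k$. A Hermitian matrix $Z$ is \emph{critical} if $ZH_\psi(Z)=H_\psi(Z)Z=0$ for all $\psi\in\cF_k(\phi)$. A \emph{frame} is a family of nonzero, mutually orthogonal projections $E_1,\dots,E_r$ with sum $\I$. A frame with linear span $\mathcal D$ is \emph{full} if $H_\phi(\mathcal D)\subset\mathcal D$ and, for each $i$, the critical matrices $Z\in\mathcal D$ with $E_iZ\neq0$ span a space of dimension at least $r-1$.
\end{defn}

Hermitian zeros are critical by Lemma \ref{first}. The next lemma plays for $\cP_k$ the role that the strong spanning property \cite{Wor,CSsuff} plays for $\cP_1$.

\begin{lemma}\label{frames}
Let $\phi\in\cP_k$ satisfy $H_\phi(\I)=h\I$ with $h\neq0$, and let $\mathcal A\subset M_d$ be spanned by full frames. If only scalars commute with $H_\phi(\mathcal A)$, then for each $\psi\in\cF_k(\phi)$ there is a number $c$ with $H_\psi=cH_\phi$ on $\mathcal A$.
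\end{lemma}

\begin{proof}
Put $B=H_\psi(\I)/h$, and fix a full frame and an index $i$. A critical $Z\in\mathcal D$ with $E_iZ\neq0$ satisfies $E_iH_\psi(Z)=E_iH_\phi(Z)=0$. The span of these $Z$ does not contain $\I$, because $h\neq0$. So together with $\I$ they span $\mathcal D$. The linear map $D\mapsto E_i\big(H_\psi(D)-H_\phi(D)B\big)$ vanishes at all these matrices, hence on $\mathcal D$. Summing over $i$ gives $H_\psi(D)=H_\phi(D)B$. With $E_i$ on the right the same argument gives $H_\psi(D)=BH_\phi(D)$. Both identities extend to $\mathcal A$, so $B$ is scalar.
\end{proof}

\section{Exposed $k$-positive maps: examples}

\begin{ex}[Elementary maps]\label{elem}
For $V\neq0$ the maps $X\mapsto VXV^*$ and $X\mapsto VX^{\rm t}V^*$ are exposed in $\cP_1$ \cite{Mar}. In particular the identity is exposed in every $\cP_k$. Decomposable maps are sums of elementary ones. Therefore an extreme positive map that sends some $P_x$ to a matrix of rank at least two is indecomposable.
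\end{ex}

\begin{ex}[Reduction and Tomiyama maps]\label{Tom}
The map $\tau_k(X)=\I\Tr X-X/k$ is $k$-positive \cite{Tom}, and $H_{\tau_k}(Z)=Z-\I\Tr Z/k$. The reduction map $\tau_1$ is the sum of the $\binom d2$ maps $X\mapsto VX^{\rm t}V^*$ with $V=e_{il}-e_{li}$, $i<l$. So it is not extreme for $d\geq3$.

For $2\leq k<d$, however, $\tau_k$ is exposed in $\cP_k$. We use the following count, valid in any frame with $r$ members.
\begin{itemize}
\item[(S)] If $2\leq m\leq r-1$, the sums of $m$ distinct members that include $E_i$ span a space of dimension $r-1$.
\end{itemize}
Indeed, differences of such sums give all $E_l-E_{l'}$ with $l,l'\neq i$, and any one sum adds a further dimension. Every projection of rank $k$ is a zero of $\tau_k$, so by (S) every frame of rank one projections is full. Since $H_{\tau_k}$ is invertible, Lemma \ref{frames} applies with $\mathcal A=M_d$.
\end{ex}

\begin{ex}[Ampliations]\label{Amp}
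If $\phi$ is exposed in $\cP_k$, then $\id_k\ot\phi$ is an exposed positive map in $M_{kd}$. To see this, let $\psi\in\cF_1(\id_k\ot\phi)$. Then $f_\psi(a\ot x,b\ot y)=0$ for $a\perp b$. Since $\psi(P_a\ot P_x)\geq0$, it follows that $\psi(P_a\ot X)=P_a\ot\chi_a(X)$ for some maps $\chi_a$. For fixed $X$ and $y$, every $P_a$ is an eigenvector of
\[
 Y\mapsto(\I\ot\<y|)\,\psi(Y\ot X)\,(\I\ot|y\>)\ .
\]
By (E), $\chi_a=\chi$ is independent of $a$, that is, $\psi=\id_k\ot\chi$. Now (\ref{ampl}) gives $\chi\in\cF_k(\phi)$, so $\chi$ is a multiple of $\phi$. This is the counterpart for exposed faces of a factorization theorem of Bhat and Osaka \cite{BO}. Ampliations were used to construct indecomposable maps by Piani and Mora \cite{PM}.
\end{ex}

\section{Breuer-Hall maps}\label{SBH}

Let $U\in M_d$ be unitary with $U^{\rm t}=\eps U$, where $\eps=\pm1$. Put
\[
 Jx=U\overline{x}\ ,\qquad X^\sharp=UX^{\rm t}U^*=JX^*J^{-1}\ .
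\]
Then $J$ is antiunitary, $J^2=\eps$, and $\<Jx|y\>=\eps\<Jy|x\>$. The map $\sharp$ is a self-adjoint involution of $M_d$ which reverses products, and $(|y\>\<x|)^\sharp=|Jx\>\<Jy|$. A Hermitian matrix is $\sharp$-invariant iff it commutes with $J$.

In this section and the next, $\eps=-1$ and $d=2n\geq4$. Every $J$-invariant subspace then has an orthonormal basis consisting of pairs $e_i,Je_i$, so all choices of $U$ are unitarily equivalent. The form of $\phi_{BH}$ is
\begin{equation}\label{fBH}
 f_{BH}(x,y)=\|x\|^2\|y\|^2-|\<x|y\>|^2-|\<Jx|y\>|^2=\|x\|^2\|y_\perp\|^2\ ,
\end{equation}
where $y_\perp$ is the component of $y$ orthogonal to $x$ and $Jx$.

Call a complex alternating form of even degree on $\C^{2n}$ \emph{real} if applying $J$ to all its arguments conjugates its value. The real $4$-forms are the fixed points of an antilinear involution, so they make up a real vector space of dimension $\binom{2n}4$. A real $4$-form $\Omega$ defines a Hermiticity preserving map $\psi_\Omega$ by
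\[
 f_{\psi_\Omega}(x,y)=\Omega(x,Jx,y,Jy)\ ,
\]
and $\Omega\mapsto\psi_\Omega$ is injective by (P). The forms for which this expression is nonnegative are the \emph{weakly positive} $(4,0)$-forms of quaternionic geometry \cite{AV,V}.

\begin{thm}\label{FACE}
The face $\cF_1(\phi_{BH})$ consists exactly of the maps $\psi_\Omega$ with $\Omega$ real and weakly positive. It has dimension $\binom{2n}4$, it contains $\phi_{BH}$ in its relative interior, and all its nonzero elements are indecomposable. In particular $\phi_{BH}$ is exposed for $n=2$, and is not extreme for $n\geq3$.
\end{thm}

\begin{proof}
Let $\psi\in\cF_1(\phi_{BH})$ and consider the $4$-linear form
\begin{equation}\label{Om}
 \Omega(x,x',y,y')=\<Jy'|\psi(|x\>\<Jx'|)|y\>\ .
\end{equation}
It satisfies $\Omega(x,Jx,y,Jy)=f_\psi(x,y)$. By (\ref{fBH}) the positive matrix $\psi(P_x)$ annihilates $x$ and $Jx$. Hence $\Omega(x,Jx,y,y')=0$ whenever $y$ or $y'$ equals $x$ or $Jx$. By (P), $\Omega(x,x',y,y')=0$ whenever $y$ or $y'$ equals $x$ or $x'$. So $\Omega$ changes sign under the transpositions $(13)$, $(14)$, $(23)$, $(24)$. These generate the symmetric group, and $\Omega$ is alternating. It is real by (P), because $f_\psi$ is real valued.

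Conversely, let $\Omega$ be any real $4$-form. Then
\[
 |\Omega(x,Jx,y,Jy)|=|\Omega(x,Jx,y_\perp,Jy_\perp)|\leq\|\Omega\|\,f_{BH}(x,y)\ .
\]
So $\psi_\Omega$ belongs to the face if it is positive, and $\phi_{BH}\pm\delta\psi_\Omega$ belongs to the face for all small $\delta$. This gives the dimension and the relative interior point.

Finally, $f_\psi(x,Jy)=f_\psi(x,y)$ for every $\psi$ in the face. Thus $\psi(P_x)$ commutes with $J$ and has even rank. The face therefore contains no elementary map, and hence no sum of elementary maps.
\end{proof}

We need explicit elements of the span of this face. The formula $\omega_A(x,y)=\<Jx|Ay\>$ identifies $\sharp$-invariant matrices with $2$-forms, and Hermitian ones with real $2$-forms. Let $A,B$ be Hermitian and $\sharp$-invariant. Expanding the six terms of $\omega_A\wedge\omega_B$ shows that this form corresponds to the map
\begin{equation}\label{AB}
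 \phi_{A,B}(X)=B\Tr(AX)+A\Tr(BX)-A(X+X^\sharp)B-B(X+X^\sharp)A\ .
\end{equation}

\begin{remark}
The failure of extremality can be seen directly. Let $E_1,\dots,E_n$ be a frame of $\sharp$-invariant projections of rank two. Then $\phi_{E_i,E_i}=0$, and so
\begin{equation}\label{sum}
 \phi_{BH}=\tfrac12\phi_{\I,\I}=\sum_{i<l}\phi_{E_i,E_l}\ .
\end{equation}
Here $\phi_{E_i,E_l}(X)=Q\phi_{BH}(QXQ)Q$ with $Q=E_i+E_l$, which is a Robertson map on the range of $Q$. Formula (\ref{sum}) is a quaternionic version of Lagrange's identity. The argument of \cite{C} writes a map in the face as a difference of two completely copositive maps, and allows each of them to be built only from one antisymmetric matrix or from a basis of all antisymmetric matrices. For $n\geq3$ this misses the summands in (\ref{sum}).
\end{remark}

\begin{remark}
By the same polarization, a trilinear form vanishes on all $(x,Jx,y)$ with $\phi_{BH}(P_x)y=0$ iff it is alternating. So the vectors $x\ot\overline x\ot y$ with $\phi_{BH}(P_x)y=0$ span a space of dimension $d^3-\binom d3=d(d+1)(5d-2)/6$. This proves a formula found numerically in \cite{CS4}.
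\end{remark}

\section{Exposed maps in the Breuer-Hall face}

Call a positive map \emph{nondegenerate} if both it and its dual send $\I$ to an invertible matrix. This excludes maps that come from smaller algebras, such as the summands in (\ref{sum}) for $n\geq3$. Maps in $\cF_1(\phi_{BH})$ are self-dual, since $f_\psi(x,y)=f_\psi(y,x)$.

Let $n\geq4$ and $j=n-\frac52$. Write $\C^{2n}=V_1\oplus V_2$, where $V_1$ and $V_2$ carry the representations of $SU(2)$ of spin $\frac32$ and spin $j$. Let $\Pi_1,\Pi_2$ be the corresponding projections. Denote the spin matrices by $S_a$ on $V_1$ and $L_a$ on $V_2$, for $a=1,2,3$. Operators on one summand are extended by zero to the other.

Both spins are half-odd integers, so we may take for $J$ the time reversal. It preserves $V_1$ and $V_2$, commutes with $SU(2)$, and anticommutes with the spin matrices. Hence the Hermitian matrices
\[
 S_{ab}=S_aS_b+S_bS_a\ ,\qquad L_{ab}=L_aL_b+L_bL_a
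\]
are $\sharp$-invariant. For $A$ acting on $V_1$ put $\widetilde A=\frac12(\Tr A)\Pi_1-A$. This is an involution fixing $\Pi_1$. Using (\ref{AB}), define
\begin{equation}\label{Psi}
 \Psi_n=\sum_{a,b=1}^3\phi_{\widetilde S_{ab},L_{ab}}-(j-2)(j-3)\,\phi_{\Pi_1,\Pi_2}\ .
\end{equation}

\begin{thm}\label{PSI}
For every $n\geq4$ the map $\Psi_n$ is positive, nondegenerate, indecomposable and exposed in $\cP_1$, and it belongs to $\cF_1(\phi_{BH})$. For $n=3$ every extreme map in $\cF_1(\phi_{BH})$ is degenerate. Hence this face contains a nondegenerate exposed map iff $n\neq3$.
\end{thm}

The proof reduces to the following operator on the space of linear maps $K:V_1\to V_2$:
\[
 \cM(K)=\sum_{a,b}L_{ab}KS_{ab}-(j-2)(j-3)K\ .
\]
This space is the sum of the representations of spin $j+\frac32$, $j+\frac12$, $j-\frac12$ and $j-\frac32$.

\begin{lemma}\label{Mpos}
The operator $\cM$ is positive semidefinite, and its kernel is the component of spin $j+\frac12$.
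\end{lemma}

\begin{proof}
Let $C(K)=2\sum_aL_aKS_a$. On the component of spin $F$ it equals $j(j+1)+\frac{15}4-F(F+1)$. In the order above, its eigenvalues are $-3j$, $3-j$, $j+4$, $3j+3$. The commutation relations give
\[
 C^2(K)=\sum_{a,b}L_{ab}KS_{ab}+\sum_{a,b}[L_a,L_b]K[S_b,S_a]=\sum_{a,b}L_{ab}KS_{ab}+C(K)\ .
\]
Hence $\cM=(C+j-3)(C-j+2)$. Its eigenvalues are $(2j+3)(4j-2)$, $0$, $6(2j+1)$ and $4j(2j+5)$, and $j\geq\frac32$.
\end{proof}

\begin{lemma}\label{Muniq}
Let $\cM'(K)=\sum_\mu B_\mu KA_\mu$, where $A_\mu=A_\mu^\sharp$ act on $V_1$ and $B_\mu=B_\mu^\sharp$ act on $V_2$. If $\cM'$ annihilates the component of spin $j+\frac12$, then $\cM'$ is a multiple of $\cM$.
\end{lemma}

\begin{proof}
These operators form a finite dimensional $SL_2(\C)$-module, in which $\cM$ is a nonzero invariant vector. It suffices to show that all highest weight vectors of this module are proportional.

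Identify $u\ot w\in V_1\ot V_2$ with $|w\>\<Ju|$, and encode $\cM'$ by the $4$-linear form
\[
 \<Jw'|\,\cM'(|w\>\<Ju|)\,|u'\>=\sum_\mu\omega_{A_\mu}(u,u')\,\omega_{B_\mu}(w',w)\ .
\]
Both correspondences are equivariant. Put $N=2j$, and realize $V_1$ and $V_2$ as the third and the $N$th symmetric power of $\C^2={\rm span}\{e_0,e_1\}$. Let $e(\xi)=e_0+\xi e_1$. The form is determined by its value $T(\xi,\xi';\eta,\eta')$ at
\[
 u=e(\xi)^3\ ,\quad u'=e(\xi')^3\ ,\quad w=e(\eta)^N\ ,\quad w'=e(\eta')^N\ .
\]
The polynomial $T$ is antisymmetric in $\xi,\xi'$ and in $\eta,\eta'$, and has degree at most three in each of $\xi,\xi'$.

At $\xi=\eta=0$ the vector $(N\partial_\xi-3\partial_\eta)\,e(\xi)^3\ot e(\eta)^N$ equals
\[
 3N\big(e_0^2e_1\ot e_0^N-e_0^3\ot e_0^{N-1}e_1\big)\ .
\]
It has weight $j+\frac12$ and is annihilated by the derivation $e_1\mapsto e_0$, $e_0\mapsto0$. So it lies in the component of spin $j+\frac12$. The unipotent subgroup $e_0\mapsto e_0+ce_1$, $e_1\mapsto e_1$ translates all variables. Therefore
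\begin{equation}\label{cond}
 (N\partial_\xi-3\partial_\eta)T=0\qquad\mbox{whenever }\xi=\eta\ .
\end{equation}

A highest weight vector with respect to this subgroup is a translation invariant $T$ which is homogeneous of some degree $D$. With $g(u,v)=T(u,v;1,-1)$, where $u,v$ are now scalar variables, one has
\[
 T=r^D\,g\Big(\frac{\xi-m}r,\frac{\xi'-m}r\Big)\ ,\qquad m=\frac{\eta+\eta'}2\ ,\quad r=\frac{\eta-\eta'}2\ .
\]
Antisymmetry in $\eta,\eta'$ gives $g(-u,-v)=(-1)^{D+1}g(u,v)$. Condition (\ref{cond}) becomes
\[
 \Lambda g:=b\,g_u(1,v)+(1+v)\,g_v(1,v)-D\,g(1,v)=0\ ,\qquad b=\tfrac23N+2\geq4\ .
\]
The polynomial $g$ is a combination of $g_{il}=u^lv^i-u^iv^l$ with $0\leq i<l\leq3$, and
\[
 \Lambda g_{il}=(bl+i-D)v^i+iv^{i-1}-(bi+l-D)v^l-lv^{l-1}\ .
\]

Let $D$ be odd, so that $g=\alpha g_{02}+\beta g_{13}$. The coefficients of $v,v^2,v^3$ give
\[
 2\alpha=(3b+1-D)\beta\ ,\qquad (D-2)\alpha=3\beta\ ,\qquad (D-b-3)\beta=0\ .
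\]
A nonzero solution has $\beta\neq0$, hence $D=b+3$ and $(b+1)(b-1)=3$. This contradicts $b\geq4$.

Let $D$ be even, so that $g=\alpha g_{01}+\beta g_{03}+\gamma g_{12}+\delta g_{23}$. Setting $v=1$ in $\Lambda g$ gives $(b-2)(\alpha+3\beta+\gamma+\delta)=0$. After eliminating $\alpha$, the coefficients of $1,v^2,v^3$ give
\[
 \begin{pmatrix}2D+3&D+2-b&D+1-b\\ -3&D-b-2&3b-1-D\\ D-3&0&D-2b-3\end{pmatrix}
 \begin{pmatrix}\beta\\ \gamma\\ \delta\end{pmatrix}=0\ .
\]
The determinant is $8b(3b-2D)$, so a nonzero solution requires $D=3b/2$. For this $D$ the minor in rows $1,3$ and columns $1,2$ is $-(b/2+2)(3b/2-3)\neq0$. So the solution is unique up to a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PSI}]
Let $n\geq4$. Call $K:V_1\to V_2$ \emph{real} if it commutes with $J$. Consider any map and operator of the form
\begin{equation}\label{pair}
 \psi=\sum_\mu\phi_{\widetilde A_\mu,B_\mu}\ ,\qquad \cM'(K)=\sum_\mu B_\mu KA_\mu\ ,
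\end{equation}
with Hermitian $\sharp$-invariant $A_\mu$ on $V_1$ and $B_\mu$ on $V_2$. We claim that for real $K$ and $u,v\in V_1$,
\begin{equation}\label{graph}
 f_\psi(u+Ku,v+Kv)=\tfrac12\,f_{BH}(u,v)\,\<K,\cM'(K)\>\ .
\end{equation}
It is enough to treat one term. The pullback of $\omega_{\widetilde A}\wedge\omega_B$ by $u\mapsto u+Ku$ is $\omega_{\widetilde A}\wedge\omega_{B'}$, where $B'=K^*BK$. All $4$-forms on $V_1$ are proportional, so the left side of (\ref{graph}) is a constant times $f_{BH}(u,v)$. To find the constant, write $A=a_1E_1+a_2E_2$ with mutually orthogonal $\sharp$-invariant projections of rank two. Then $\widetilde A=a_2E_1+a_1E_2$. For unit vectors $u=E_1u$ and $v=E_2v$ the left side is $a_1\<u|B'u\>+a_2\<v|B'v\>=\frac12\Tr(AB')$. This proves (\ref{graph}).

Suppose that $u=\Pi_1x$ and $v=\Pi_1y$ satisfy $f_{BH}(u,v)\neq0$. Then $u,Ju,v,Jv$ is a basis of $V_1$, so there is a real $K$ with $Ku=\Pi_2x$ and $Kv=\Pi_2y$. Thus (\ref{graph}) computes $f_\psi$ on a dense set. By Lemma \ref{Mpos}, $\Psi_n$ is positive. Moreover, (\ref{AB}) together with $\Tr S_{ab}=10\delta_{ab}$ and $\Tr L_{ab}=\frac23j(j+1)(2j+1)\delta_{ab}$ gives
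\[
 \Psi_n(\I)=2(2j-1)(j+3)\big((2j+1)\Pi_1+4\Pi_2\big)>0\ .
\]
By Theorem \ref{FACE}, $\Psi_n$ lies in $\cF_1(\phi_{BH})$ and is indecomposable. Being self-dual, it is nondegenerate.

Now let $\psi\in\cF_1(\Psi_n)\subset\cF_1(\phi_{BH})$, and let $\Omega$ be its form (\ref{Om}). For $x,y\in V_1$ one has $f_{\Psi_n}(x,y)=0$, hence $\psi(P_x)y=0$. By (P), $\Omega$ vanishes whenever three of its arguments lie in $V_1$. The same holds for $V_2$. So $\Omega$ is a real element of $\bigwedge^2V_1^*\ot\bigwedge^2V_2^*$, and $\psi$ has the form (\ref{pair}).

The self-adjoint operator $\cM'$ preserves the Euclidean space of real $K$. By (\ref{graph}) its quadratic form is nonnegative on this space and vanishes at the real elements of $\ker\cM$. Hence $\cM'$ annihilates these elements. They span $\ker\cM$, because $\cM$ commutes with the conjugation $K\mapsto JKJ^{-1}$. Lemma \ref{Muniq} gives $\cM'=c\cM$, and (\ref{graph}) gives $\psi=c\Psi_n$. So $\Psi_n$ is exposed.

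Finally, let $n=3$. A Hermitian $\sharp$-invariant $A$ can be written as $\sum_{i=1}^3a_iE_i$ for a frame as in (\ref{sum}), and then
\[
 \phi_{A,\I}=\sum_{i<l}(a_i+a_l)\,\phi_{E_i,E_l}\ .
\]
At unit vectors from the ranges of $E_i$ and $E_l$, the form of this map equals $a_i+a_l$. So the linear map $A\mapsto\phi_{A,\I}$ is injective. Its domain has dimension $15=\binom64$, so it is onto the span of the face. Also, $\phi_{A,\I}$ is positive iff $a_i+a_l\geq0$ for all $i<l$. Every extreme map in the face is therefore a multiple of some $\phi_{E_i,E_l}$, which is degenerate.
\end{proof}

\begin{remark}
For $n=4$ the operator $\cM$ is a multiple of $K\mapsto3K+\sum_{i=1}^5\gamma_iK\gamma_i$, where the $\gamma_i$ are anticommuting Hermitian unitaries. This case, which suggested (\ref{Psi}), corresponds to a supporting inequality of the convex hull of $SO(5)$; compare the use of spin representations in \cite{SPW}.
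\end{remark}

\section{$k$-Breuer-Hall maps and covariant maps}

Now let $d\geq3$ and allow both signs $\eps=\pm1$. The unitaries commuting with $J$ form the orthogonal group if $\eps=1$, and the compact symplectic group if $\eps=-1$. The Hermiticity preserving maps covariant under this group are \cite{PY,Park}
\begin{equation}\label{cov}
 \phi(X)=a\,\I\Tr X+bX+cX^\sharp\ ,\qquad a,b,c\in\mathbb R\ .
\end{equation}
For these maps $H_\phi(Z)=aZ+b\,\I\Tr Z+\eps cZ^\sharp$. We use the normalization
\[
 \phi_{s,t}(X)=\I\Tr X-sX+\eps tX^\sharp\ ,\qquad H_{s,t}(Z)=Z+tZ^\sharp-s\,\I\Tr Z\ .
\]

\begin{thm}\label{LIST}
Let $1\leq k<d$. A nonzero map of the form (\ref{cov}) is extreme in $\cP_k$ iff it is exposed in $\cP_k$, and this happens iff it is a positive multiple of a map from the following list.

For $k=1$: the identity, the map $\sharp$, and, if $\eps=-1$ and $d=4$, the map $\phi_{BH}$.

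For $k\geq2$: the identity, and the maps $\phi_{s,t}$ with
\begin{enumerate}
\item[\rm(a)] $t=0$ and $s=1/k$;
\item[\rm(b)] $t=1$ and $s=1/k$, provided $2k<d$;
\item[\rm(c)] $0<t<1$ and $s=\dfrac{1+t}{k+t(d-k)}$, provided $2k>d$;
\item[\rm(d)] $-1<t<0$ and $s=\dfrac{1+t}{k+t}$, provided $\eps=-1$ and $k$ is odd.
\end{enumerate}
\end{thm}

The proof shows that for $k\geq2$ every extreme ray of the three dimensional cone of covariant $k$-positive maps is either completely positive or exposed in the whole cone $\cP_k$, which has dimension $d^4$. Case (b) with $\eps=-1$, together with Theorem \ref{FACE}, gives

\begin{cor}
For $1\leq k<n$, the map $\phi_{BH}^{(k)}$ in $M_{2n}$ is exposed in $\cP_k$ iff $k\geq2$ or $n=2$.
\end{cor}

Call a projection $N$ \emph{isotropic} if $NN^\sharp=0$. Every $\sharp$-invariant projection of even rank equals $N+N^\sharp$ for an isotropic $N$. For $\eps=-1$ this follows from a basis $e_i,Je_i$ of its range. For $\eps=1$ take an orthonormal basis $f_i=Jf_i$ of the range and put $e_i=(f_{2i-1}+{\rm i}f_{2i})/\sqrt2$. The isotropic projections of a fixed rank less than $d/2$ form one orbit of the compact symplectic group, respectively of $SO(d)$. So they form a connected set.

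\begin{lemma}\label{iso}
Let $1\leq m<d/2$, and let $G$ be a linear operator on $M_d$. If $G(N)=NG(N)N$ for every isotropic projection $N$ of rank $m$, then $G$ is a multiple of the identity.
\end{lemma}

\begin{proof}
Say that $X$ is supported on a projection $P$ if $X=PXP$. Fix an isotropic $N'$ of rank $m-1$ and put $W=\I-N'-N'^\sharp$. The rank of $W$ is at least three, and at least four if $\eps=-1$.

The isotropic rank one projections $e\leq W$ form a connected set, and they span $WM_dW$. For $\eps=-1$ this is clear, since all rank one projections are isotropic. For $\eps=1$, suppose that $A=WAW$ satisfies $\<f+{\rm i}g|A|f+{\rm i}g\>=0$ for all orthonormal $J$-fixed vectors $f,g$ in the range of $W$. Using $\pm g$ we get $\<f|Ag\>=\<g|Af\>$ and $\<f|Af\>=-\<g|Ag\>$. Applying the last identity to three orthonormal vectors gives $\<f|Af\>=0$ for all such $f$, and so $A=0$.

Each $N'+e$ is isotropic of rank $m$. Hence every $e$ is an eigenvector of
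\[
 X\mapsto W\,G\big(N'\Tr X+X\big)\,W\ ,
\]
and by (E) they all have the same eigenvalue $\lambda(N')$. For two such projections $e,e'$, the matrix $G(e-e')=G(N'+e)-G(N'+e')$ is supported on $N'+W$. Replacing $N'$ by $N'^\sharp$ shows that it is also supported on $N'^\sharp+W$, hence on $W$. Therefore $G(X)=\lambda(N')X$ for every traceless $X$ supported on $W$. By (E) again, $\lambda(N')=\lambda$ does not depend on $N'$.

Choose an orthonormal basis of $J$-fixed vectors if $\eps=1$, and of pairs $e_i,Je_i$ if $\eps=-1$. Any two basis vectors lie in the range of some $W$ as above. So $G=\lambda$ on all traceless matrices, that is, $G(X)=\lambda X+B\Tr X$ for some $B$. By the hypothesis $B$ is supported on both $N$ and $N^\sharp$, and so $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIST}]
The identity is exposed in each $\cP_k$, and $\sharp$ is exposed in $\cP_1$, by Example \ref{elem}.

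\medskip\noindent\emph{The case $k=1$.} For unit vectors, $f_\phi(x,y)=a+b|\<x|y\>|^2+c|\<Jx|y\>|^2$. The convex hull of the pairs $(|\<x|y\>|^2,|\<Jx|y\>|^2)$ is the unit square if $\eps=1$, and the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ if $\eps=-1$. So the cone of covariant positive maps is generated by $\id,\sharp,\tau_1,\tau_1\circ\sharp$ in the first case, and by $\id,\sharp,\phi_{BH}$ in the second. Example \ref{Tom} and Theorem \ref{FACE} finish this case.

\medskip\noindent\emph{The covariant cone for $k\geq2$.} This cone was determined in \cite{PY,Park}. We give a short derivation, because we need the zeros. Take $x\perp y$ with $x$ and $Jy$ linearly independent. The matrices $|x\>\<y|\pm|Jy\>\<Jx|$ are nonzero, traceless and satisfy $Z^\sharp=\pm Z$. So a $k$-positive map (\ref{cov}) has $|c|\leq a$. It is therefore a multiple of the identity, or of some $\phi_{s,t}$ with $|t|\leq1$.

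Let $|t|<1$. For a projection $P$ of rank $k$ put
\[
 Z_P=P-\frac t{1+t}P^\sharp P\ .
\]
Since $P^\sharp P$ is $\sharp$-invariant,
\begin{equation}\label{ZP}
 Z_P+tZ_P^\sharp=P+tP^\sharp(\I-P)\ .
\end{equation}
Consider the inner product $\<Z,Z'\>_t=\<Z+tZ^\sharp,Z'\>$ on the space $\{Z\,;\,Z=ZP\}$, which contains $Z_P$. By (\ref{ZP}), $\Tr Z=\<Z_P,Z\>_t$ on this space. By the Cauchy-Schwarz inequality, the form $\<Z,Z\>_t-s|\Tr Z|^2$ of $\phi_{s,t}$ is nonnegative there iff $s\Tr Z_P\leq1$. It vanishes at $Z_P$ when $s\Tr Z_P=1$.

The minimum of $\Tr P^\sharp P$ is $\max\{0,2k-d\}$. Indeed, the ranges of $P$ and $P^\sharp$ intersect in at least this dimension, and the value is attained when $P$ or $\I-P$ is isotropic. The maximum is $k$, attained at $P=P^\sharp$, unless $\eps=-1$ and $k$ is odd. In that case $\Tr P^\sharp P$ is the squared Hilbert-Schmidt norm of the antisymmetric $k\times k$ contraction $(\<Je_i|e_l\>)$, where the $e_i$ form an orthonormal basis of the range of $P$. This matrix has even rank. So the maximum is $k-1$, attained when $P$ dominates a $\sharp$-invariant projection of rank $k-1$.

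It follows that $\phi_{s,t}\in\cP_k$ iff $s\leq\sigma(t)$, where
\[
 \sigma(t)=\begin{cases}
 (1+t)/(k+t\min\{k,d-k\})&\mbox{if }t\geq0\ ,\\
 (1+t)/(k+t)&\mbox{if $t\leq0$, $\eps=-1$ and $k$ is odd}\ ,\\
 (1+t)/k&\mbox{if $t\leq0$, otherwise}\ .
 \end{cases}
\]
This extends to $t=\pm1$, because the admissible set of pairs $(s,t)$ is closed, convex and contains $(0,0)$.

An extreme point of this set lies on the graph of $\sigma$, and not in the interior of a segment of the graph. Apart from (a)--(d), this leaves $(s,t)=(0,-1)$ and, if $2k\geq d$, $(s,t)=(2/d,1)$. In these two cases $H_{s,t}/2$ is the orthogonal projection onto $\{Z^\sharp=-Z\}$, respectively onto $\{Z^\sharp=Z,\ \Tr Z=0\}$. Both have rank greater than one, so the maps are completely positive and not extreme.

It remains to prove that (a)--(d) are exposed. Case (a) is Example \ref{Tom}. In the other cases let $\psi\in\cF_k(\phi_{s,t})$ and $H=H_\psi$.

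\medskip\noindent\emph{Case (b).} The matrices $Z_{x,y}=|y\>\<Jx|-\eps|x\>\<Jy|$ are bilinear in $(x,y)$ and span $\{Z^\sharp=-Z\}$. They are annihilated by $H_{s,t}$ and have rank at most $2\leq k$, so they are zeros. Lemma \ref{first} and (P) give $Z_{x',y'}^*H(Z_{x,y})=0$ for all $x,y,x',y'$. The ranges of the $Z_{x',y'}$ span $\C^d$, so $H(Z_{x,y})=0$. Thus
\begin{equation}\label{sym}
 H(Z)=H(Z^\sharp)\qquad\mbox{for all }Z\ .
\end{equation}
Every isotropic projection $N$ of rank $k$ is a zero, and $H(N+N^\sharp)=2H(N)=2H(N^\sharp)$ by (\ref{sym}). By Lemma \ref{first} this matrix is annihilated on both sides by $N$ and by $N^\sharp$. So every $\sharp$-invariant projection of rank $2k$ is critical.

Consider frames of minimal $\sharp$-invariant projections. They are full by (S), applied with $(m,r)=(2k,d)$ if $\eps=1$ and with $(m,r)=(k,d/2)$ if $\eps=-1$. They span $\mathcal A=\{Z^\sharp=Z\}$. One has $h=2-d/k\neq0$ and $H_{s,t}(\mathcal A)=\mathcal A$.

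Only scalars commute with the self-adjoint set $\mathcal A$. Indeed, for $y\perp Jv$ the matrix $|y\>\<v|+|Jv\>\<Jy|\in\mathcal A$ sends $v$ to $\|v\|^2y$. So a nonzero invariant subspace has codimension at most one. As $d\geq3$, this cannot hold both for a subspace and for its orthogonal complement. Lemma \ref{frames} and (\ref{sym}) now give $H=cH_{s,t}$.

\medskip\noindent\emph{Case (c).} Let $N$ be isotropic of rank $d-k$, and put $P=\I-N$. Then $P^\sharp P=\I-N-N^\sharp$, and $Z_P$ is a Hermitian zero with the same range as $P$. By Lemma \ref{first}, $H(Z_P)$ is supported on $N$. On the other hand, (\ref{ZP}) and $s\Tr Z_P=1$ give $H_{s,t}(Z_P)=(t-1)N$. The eigenvalues of $H_{s,t}$ are $1\pm t$ and $1+t-sd<0$, so it is invertible. Hence $G=H\circ H_{s,t}^{-1}$ satisfies the hypothesis of Lemma \ref{iso}, and $H=cH_{s,t}$.

\medskip\noindent\emph{Case (d).} Let $d=2n$ and $\lambda=1/(1+t)>1$. Consider a frame of rank one projections $E_{\pm1},\dots,E_{\pm n}$ with $E_{-l}=E_l^\sharp$, and put $F_l=E_l+E_{-l}$. Its span is invariant under $H_{s,t}$. The zeros $Z_P$ include
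\[
 Z=\lambda\sum_{l\in S}F_l+E_{\pm m}\ ,\qquad S\subset\{1,\dots,n\}\setminus\{m\}\ ,\quad |S|=\frac{k-1}2\ .
\]
Note that $1\leq|S|\leq n-1$. We show that those with $E_1Z\neq0$ span at least $2n-1$ dimensions.

Take $1\in S$. Changing the sign of $m$ produces the $n-1$ differences $E_m-E_{-m}$ with $m\geq2$. Modulo these, $E_{\pm m}$ equals $F_m/2$. Exchanging $m$ with an index $l\notin\{1,m\}$ then changes $Z$ by a nonzero multiple of $F_m-F_l$, because $\frac12\notin\{0,\lambda\}$. This gives $n-2$ further dimensions. None of these differences involves $E_{\pm1}$. Two more dimensions come from a zero with $1\in S$ and a zero with last term $E_1$, whose coefficients at $(E_1,E_{-1})$ are $(\lambda,\lambda)$ and $(1,0)$.

By symmetry the frame is full. Every rank one projection belongs to such a frame, and $H_{s,t}$ is invertible as in (c). Lemma \ref{frames} with $\mathcal A=M_d$ completes the proof.
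\end{proof}

The classification also produces continuous families of exposed maps in the ordinary sense.

\begin{cor}
Let $2\leq k<d$, and let $\phi_{s,t}$ be any of the maps (a)--(d). Then $\id_k\ot\phi_{s,t}$ is an exposed indecomposable positive map in $M_{kd}$. After division by $d-s+\eps t$ it is unital and trace preserving.
\end{cor}

\begin{proof}
It is exposed by Example \ref{Amp}. Since $s<1$, for a unit vector $x$ the matrix $\phi_{s,t}(P_x)=\I-sP_x+\eps tP_{Jx}$ has rank at least $d-1\geq2$. So the map is indecomposable by Example \ref{elem}. The normalization follows from the formula for $\phi_{s,t}$.
\end{proof}

\section{Conclusions}

The exposedness problem for the maps (\ref{kBH}) is now settled for every order of positivity and every dimension. For $k=1$ the Breuer-Hall map is exposed only in $M_4$. In general it lies inside a face isomorphic to the cone of weakly positive quaternionic $(4,0)$-forms. For $n\geq4$ the map $\Psi_n$ is a nondegenerate exposed map that keeps all the zeros of $\phi_{BH}$, and in $M_6$ no such map exists. For $k\geq2$ the optimality proved in \cite{Park} is strengthened to exposedness, and the same conclusion holds for every extreme covariant $k$-positive map that is not completely positive. We have not determined all extreme rays of the Breuer-Hall face for $n\geq4$.

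\end{document}
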